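\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{Isotropic matroids beyond $GF(2)$:\\ Tight multimatroids and sums of products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brijder and Traldi characterized the tight 3-matroids that are representable over $GF(2)$. We extend their characterization to every field. More generally, for $q\geq3$ we show that the strict representations of tight $q$-matroids of order $n$ are, up to scaling, the $n$-dimensional linear spaces in the hypersurface $\sum_{i=1}^n\prod_{j=1}^q x_{ij}=0$ that contain no nonzero singular point. We deduce that a tight 3-matroid is quaternary if and only if it is represented by a matrix $(I\ \ H\ \ H+I)$ with $H$ Hermitian over $GF(4)$. We also construct a tight 3-matroid that is representable over $\mathbb{Q}$ and is not quaternary.

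\bigskip\noindent\textbf{Keywords:} Hermitian matrix, isotropic matroid, local complementation, multimatroid, net, sheltering matroid
\end{abstract}

\section{Introduction}

Let $U$ be a finite set, and let $\Omega$ be a partition of $U$ into $n$ \emph{skew classes} of size $q$. We call $n$ the \emph{order}. A \emph{subtransversal} meets each class at most once, and a \emph{transversal} meets each class exactly once. A \emph{configuration} over a field $\F$ is a family of vectors indexed by $U$, spanning an $\F$-space $W$. We identify elements of $U$ with their vectors, write $\spn S$ for the span of $S$, and write $e\parallel e'$ when $e$ and $e'$ are nonzero and proportional. Our matroid terminology follows \cite{O}.

\begin{definition}\label{def}
A configuration \emph{represents a $q$-matroid} if it satisfies (M) below. It represents a \emph{tight} $q$-matroid if it satisfies (T) as well.
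\begin{enumerate}
\item[(M)] If a subtransversal $S$ misses the class $v$, then $\spn S$ contains at most one element of $v$.
\item[(T)] If a subtransversal $S$ misses only the class $v$, then $\spn S$ contains an element of $v$.
\end{enumerate}
The independent sets of the $q$-matroid are the linearly independent subtransversals. The representation is \emph{strict} if $\dim W=n$.
\end{definition}

These are Bouchet's axioms \cite{B1,B3}, written out for the notion of representability introduced by Brijder and Traldi \cite{BT1}. The matroid of the whole configuration is said to \emph{shelter} the $q$-matroid. In \cite[Section 2.4]{BT1} three properties of a 3-matroid are proven equivalent: being tight and binary, being tight and strictly binary, and being represented by $(I\ \ A\ \ A+I)$ with $A$ symmetric over $GF(2)$. The last of these says that the 3-matroid is sheltered by the isotropic matroid of a graph.

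Our aim is to remove the restriction to $GF(2)$. A single polynomial identity takes over the role of symmetry. For $v\in\Omega$ let
\[
P_v=\prod_{e\in v}e,
\]
where the product is formed in the symmetric algebra of $W$, a polynomial ring.

\begin{theorem}\label{main}
Let $q\geq3$. For a configuration with $\dim W=n$ over an arbitrary field, these two conditions are equivalent.
\begin{enumerate}
\item The configuration represents a tight $q$-matroid.
\item There are nonzero scalars $c_v$ with $\sum_{v\in\Omega}c_vP_v=0$, and every set containing two elements of each skew class spans $W$.
\end{enumerate}
Moreover, such scalars exist for every representation of a tight $q$-matroid, strict or not.
\end{theorem}

After rescaling we may take every $c_v$ to be 1. Condition 2 then says that the row space of the configuration lies in the hypersurface $\sum_v\prod_{e\in v}x_e=0$ and contains none of its nonzero singular points. For $q=3$ the strictness assumption costs nothing, and we obtain the following extension of the theorem of Brijder and Traldi.

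\begin{theorem}\label{three}
Let $Z$ be a 3-matroid and $\F$ a field. Then these conditions are equivalent.
\begin{enumerate}
\item $Z$ is tight and representable over $\F$.
\item $Z$ is tight and strictly representable over $\F$.
\item $Z$ is represented by the columns of a matrix $(I\ \ A^{\mathrm T}\ \ C^{\mathrm T})$ over $\F$, where $A$ has zero diagonal, $C$ has unit diagonal, and
\begin{equation}\label{cubic}
\sum_{v\in\Omega}x_v\,(Ax)_v\,(Cx)_v=0
\end{equation}
as a polynomial in the variables $x_v$.
\end{enumerate}
Moreover, matrices satisfying \eqref{cubic} represent a 3-matroid if and only if there is no nonzero $x\in\F^\Omega$ for which $x$, $Ax$ and $Cx$ have pairwise disjoint supports.
\end{theorem}

Over $GF(4)$ a single matrix suffices. A matrix $H$ over $GF(4)$ is \emph{Hermitian} if $H_{wv}=H_{vw}^2$ for all $v$ and $w$.

\begin{theorem}\label{four}
A 3-matroid is tight and quaternary if and only if it is represented by $(I\ \ H\ \ H+I)$ for some Hermitian matrix $H$ over $GF(4)$.
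\end{theorem}

Hermitian matrices do not account for all the representable tight 3-matroids.

\begin{theorem}\label{example}
Over every field of characteristic $0$ or characteristic at least $11$, there is a representable tight 3-matroid of order $6$ that is not quaternary.
\end{theorem}

Theorem \ref{main} is proven in Section \ref{sec:main}, and Theorem \ref{three} in Section \ref{sec:three}. In Section \ref{sec:three} we also extend the characterization of isotropic matroids given in \cite{BT1} to all fields of characteristic 2. Sections \ref{sec:four} and \ref{sec:example} contain the proofs of Theorems \ref{four} and \ref{example}.

\subsection{Remarks about earlier work}

Four remarks will help to place these results.

(i) Binary tight 3-matroids are equivalent to Bouchet's isotropic systems \cite{Bi}, and more has been learned about them since \cite{BT1}. Brijder \cite{Br} showed that they have just one excluded minor among tight 3-matroids. Brijder and Traldi \cite{BT2} showed that the 3-matroid of a graph is representable in characteristic $\neq2$ precisely when the graph is a circle graph. For the 3-matroids of graphs, they also obtained a standard form like that of Theorem \ref{three}, with the necessary condition $C_{vw}C_{wv}=1$ on edges. Theorem \ref{three} gives conditions that are both necessary and sufficient, and it does not assume that $Z$ is binary.

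(ii) The ``if'' part of Theorem \ref{four} is due to Brijder and Hoogeboom \cite{BH}, who formulated it for delta-matroids. Our contribution is the converse. Its difficulty is that a skew class may have rank 3 in a quaternary representation, so the given representation must in general be replaced by an inequivalent one.

(iii) A strict representation of order 3 without zero or parallel vectors is a dual 3-net. For these, the relation of Theorem \ref{main} is the known fact that a net determines a pencil of curves \cite{FY,Y}, and Lemma \ref{order3} is a version of that fact. Linear spaces in our hypersurface have been studied by Ilten and S\"u\ss\ \cite{IS}, in connection with the product rank of forms.

(iv) The hypothesis $q\geq3$ is needed. The direct sum of any two representations of $U_{2,4}$ represents a tight 2-matroid of order 4, each class containing one element of each summand. A relation $\sum c_vP_v=0$ would make the summands dual representations up to scaling, and this is impossible if their cross-ratios differ.

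\section{Tight multimatroids and sums of products}\label{sec:main}

Until the proof of Theorem \ref{main}, we fix a representation of a tight $q$-matroid $Z$ with $q\geq3$. It need not be strict.

\subsection{Bases and their graphs}

If $S$ is a subtransversal, the \emph{minor} $Z|S$ is represented by the images in $W/\spn S$ of the classes missed by $S$. It inherits (M) and (T). A class is \emph{singular} if it contains a zero vector.

By (M), every independent subtransversal extends to an independent transversal; these transversals are the \emph{bases} of $Z$. Given a basis $B$ and a class $v$, let $\phi_v$ be the element of $B\cap v$, and let $\chi_v$ be the unique element of $v$ in $\spn{B-\phi_v}$. Write
\[
\chi_v=\sum_wA_{vw}\phi_w .
\]
For $X\subseteq\Omega$, let $Z_B[X]=Z|\{\phi_u\mid u\notin X\}$.

\begin{lemma}\label{order2}
In $Z_B[\{v,w\}]$, either $\chi_v=\chi_w=0$, or else the $2q$ vectors are nonzero and form $q$ parallel classes, each consisting of an element of $v$ and an element of $w$.
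\end{lemma}

\begin{proof}
Suppose $\chi_v\neq0$ in this minor. Then $\chi_v\parallel\phi_w$, so (M) with $S=\{\chi_v\}$ shows that $w$ is nonsingular. By symmetry $v$ is nonsingular too. Now (M) and (T) tell us that each element of either class is parallel to exactly one element of the other.
\end{proof}

Consequently there is a simple graph $G_B$ on $\Omega$ in which $vw$ is an edge if and only if $A_{vw}\neq0$. We write $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. The graph of $Z_B[X]$ is the subgraph induced by $X$. The singular classes are the isolated vertices, and no two elements of a nonsingular class are parallel.

An \emph{exchange at $v$} replaces $\phi_v$ with an element of $v-\{\phi_v,\chi_v\}$. The result is another basis.

\begin{lemma}\label{exchange}
An exchange at $v$ can change only adjacencies between two neighbors of $v$. Starting from any basis, exchanges lead to a basis containing any given independent subtransversal $J$.
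\end{lemma}

\begin{proof}
If $u\notin N(v)$ then $\chi_u$ and its expansion are unchanged. This proves the first assertion.

For the second we adapt an argument of \cite[Section 4]{BT1}. Choose a reachable basis $B$ with $|B\cap J|$ maximum. An element of $J-B$ must be some $\chi_v$. As $J$ is independent, $v$ has a neighbor $w$ with $\phi_w\notin J$. Exchange at $w$ to obtain $B'$. Lemma \ref{order2} shows that $\chi_v\notin\spn{B'-\phi_v}$, so an exchange at $v$ now brings this element into the basis. This contradicts the choice of $B$.
\end{proof}

\begin{lemma}\label{order3}
Suppose $\Omega=\{u,v,w\}$ and no class is singular. Then there is at most one parallel class with more than one element, and if there is one it is a transversal. Also, $P_u,P_v,P_w$ satisfy a linear relation with nonzero coefficients.
\end{lemma}

\begin{proof}
If $e\in u$ is parallel to an element of $v$, then $v$ is singular in $Z|\{e\}$. By Lemma \ref{order2} so is $w$, and hence $e$ is parallel to an element of $w$. If there were two such parallel triples, an element of $u$ from one and an element of $v$ from the other would span two elements of $w$, contrary to (M).

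Remove the parallel triple, if there is one. Let $u',v',w'$ be the remaining sets, with products $P_{u'},P_{v'},P_{w'}$. For $e\in w'$, Lemma \ref{order2} applied to $Z|\{e\}$ provides a scalar $t_e\neq0$ with $P_{u'}\equiv t_eP_{v'}\pmod e$.

Let $e\neq e'\in w'$. If some $a\in u'$ belonged to $\spn{e,e'}$, so would the element $b\in v'$ parallel to $a$ modulo $e$. Then $\spn{a,b}$ would contain $e$ and $e'$, contrary to (M). Hence $P_{u'}$ is nonzero modulo $\{e,e'\}$, and $t_e=t_{e'}$. Call this common value $t$. The polynomial $P_{u'}-tP_{v'}$ is divisible by $P_{w'}$, and it is nonzero by unique factorization. Comparing degrees, it is a nonzero scalar multiple of $P_{w'}$. Multiplying by one of the removed vectors, if any, gives the relation.
\end{proof}

\subsection{The identity}

For $c\in\F^\Omega$ let $R_c=\sum_vc_vP_v$. We say $c$ is \emph{$B$-admissible} if $R_c\equiv0$ modulo $B-\{\phi_v,\phi_w\}$ for all $v\neq w$. By Lemma \ref{order2}, this condition is vacuous when $v$ and $w$ are not neighbors. For an edge $vw$, it requires $c_v$ to be a prescribed nonzero multiple of $c_w$.

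\begin{proposition}\label{identity}
If $c$ is $B$-admissible then $R_c=0$. Moreover, $R_c=0$ for some $c$ with no zero coordinate.
\end{proposition}

\begin{proof}
We use induction on $n$. The case $n\leq2$ is immediate. If $n=3$ and no class is singular, then $G_B$ is connected, so the admissible vectors are the multiples of the relation of Lemma \ref{order3}. If $n=3$ and $u$ is singular, then $P_u=0$ and both assertions follow from Lemma \ref{order2} applied to $Z|\{\chi_u\}$.

Let $n\geq4$, let $c$ be $B$-admissible, and let $B'$ result from an exchange at $v$. For any two classes $x,y$, the inductive hypothesis for $Z_B[\{v,x,y\}]$ shows that $R_c\equiv0$ modulo $B-\{\phi_v,\phi_x,\phi_y\}$. Hence $c$ is $B'$-admissible. By Lemma \ref{exchange}, $c$ is admissible for every basis. Every nonzero $e\in U$ belongs to a basis, so the inductive hypothesis for $Z|\{e\}$ shows that $e$ divides $R_c$.

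If all classes are singular then $R_c=0$. Otherwise let $vw$ be an edge, and suppose $R_c\neq0$. As $R_c$ has degree $q$, every nonzero element of $U$ is then parallel to an element of $v$ and to an element of $w$. A third class contains two nonzero elements $e,e'$. Choosing $a\in v$ and $b\in w$ with $a\parallel e$ and $b\parallel e'$, we contradict (M). This proves the first assertion.

For the second, we first find a basis whose graph is not an $n$-cycle. Suppose $G_B$ is one, with $x,v,y$ consecutive. In $Z_B[\{x,v,y\}]$ we have $\chi_x\parallel\phi_v\parallel\chi_y$, so by Lemma \ref{order3} no other element of $v$ is parallel to an element of $x$. An exchange at $v$ therefore makes $x$ and $y$ neighbors, and creates a triangle.

We may now assume that every induced cycle of $G_B$ has a vertex set $X\neq\Omega$. The inductive hypothesis for $Z_B[X]$ shows that the prescribed ratios multiply to 1 around that cycle. Splitting cycles along chords, we see that the same holds for every cycle. Thus there is a $B$-admissible $c$ with no zero coordinate.
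\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume condition 1. Proposition \ref{identity} provides the scalars. If a set contains two elements of each class, then (M) allows us to choose an independent transversal from it, one class at a time. Hence the set spans $W$.

Assume condition 2. We may suppose that $\F$ is algebraically closed and that every $c_v$ is 1. If $S$ misses only $v$ then $P_v\equiv0$ modulo $S$. The symmetric algebra of $W/\spn S$ is a domain, so (T) holds.

To prove (M) we use the dimension count familiar from the study of linear spaces in smooth hypersurfaces. Suppose $S$ misses $v$ and spans two elements $e,e'\in v$. Enlarging $S$, we may assume that $T=S\cup\{e\}$ is a transversal. Let $L$ be the space of linear functionals on $W$ that vanish on $T$, and let $K\subseteq\F^T$ be the space of linear relations on $T$. Both have dimension $d=n-\dim\spn T\geq1$. Differentiating $\sum P_u=0$ at a point $\xi\in L$ gives
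\[
\sum_{t\in T}\lambda_t(\xi)\,t=0,
\]
where $\lambda_t(\xi)$ is the product of the values of $\xi$ on the other elements of the class of $t$. Thus $\lambda$ maps $L$ into $K$. We have $\lambda_e=0$ on $L$ because $e'\in\spn S$, whereas some relation in $K$ involves $e$. So $\lambda$ takes values in a space of dimension $d-1$. Any $d-1$ forms of positive degree in $d$ variables have a common nontrivial zero, so $\lambda(\xi)=0$ for some nonzero $\xi\in L$. This $\xi$ vanishes on two elements of each class, contrary to condition 2.
\end{proof}

\section{Tight 3-matroids over arbitrary fields}\label{sec:three}

From now on $q=3$. Given a basis, we write $v=\{\phi_v,\chi_v,\psi_v\}$. If $vw$ is an edge, the parallel pairs of Lemma \ref{order2} are $\{\chi_v,\phi_w\}$, $\{\phi_v,\chi_w\}$ and $\{\psi_v,\psi_w\}$.

\begin{proof}[Proof of Theorem \ref{three}]
We begin with $1\Rightarrow2$. By Lemma \ref{exchange}, the graphs $G_B$ all have the same components. Every circuit of $Z$ has the form $\{\chi_v\}\cup\{\phi_w\mid w\in N(v)\}$ for some basis, as we see by removing one element and extending the rest to a basis. Hence $Z$ is the direct sum of its restrictions to the components, and we may assume that the graphs are connected.

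Suppose $\dim W>n$. For each basis $B$, some $\psi_v$ lies outside $\spn B$. The parallel pairs $\{\psi_v,\psi_w\}$ show that every $\psi_v$ does. So if $t$ is the sum of the three vectors of one fixed class, then $t\notin\spn B$ for every $B$. The image of the configuration in $W/\spn t$ therefore still represents $Z$. Repeating if necessary, we obtain a strict representation.

For $2\Rightarrow3$, use Theorem \ref{main} to scale the vectors so that $\sum P_v=0$. Choose a basis and write $\psi_v=\sum_wC_{vw}\phi_w$. Then $C_{vv}\neq0$ by (M). Dividing $\psi_v$ by $C_{vv}$ and multiplying $\chi_v$ by $C_{vv}$ gives condition 3.

The implication $3\Rightarrow1$ follows because \eqref{cubic} implies (T), as in the proof of Theorem \ref{main}. The last assertion restates Theorem \ref{main} in coordinates.
\end{proof}

Comparing coefficients, we see that \eqref{cubic} is equivalent to the equations
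\begin{align}
A_{vu}&=-A_{uv}C_{uv},\label{pair}\\
\sum A_{uv}(C_{uw}-C_{uv}C_{vw})&=0,\label{triple}
\end{align}
where $u,v,w$ are distinct and the sum runs over their three cyclic permutations.

If $H$ is Hermitian with zero diagonal, then $A=H$ and $C=H+I$ satisfy \eqref{cubic}, because the left side is $\sum_{v,w}(H_{vw}x_v^2x_w+H_{vw}^2x_vx_w^2)$. The condition on supports holds because $x+Ax+Cx=0$. So these matrices represent a tight 3-matroid, which we denote $\mathcal Z(H)$. Nothing is lost by requiring a zero diagonal, as changing a diagonal entry of a Hermitian matrix merely interchanges two columns of $(I\ \ H\ \ H+I)$.

\begin{corollary}\label{chartwo}
Let $M$ be a matroid that shelters a 3-matroid $Z$. Then these conditions are equivalent.
\begin{enumerate}
\item $Z$ is tight, $M$ is representable over some field of characteristic 2, and every skew class is a union of circuits of $M$.
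\item $M$ is represented by $(I\ \ H\ \ H+I)$ with $H$ Hermitian over $GF(4)$, the skew classes being the triples of corresponding columns.
\end{enumerate}
\end{corollary}

\begin{proof}
Only $1\Rightarrow2$ remains to be proven. Take the field to be algebraically closed. A nonsingular class must be a circuit, and a singular class must consist of a loop and a parallel pair. So we may scale the vectors to have $\psi_v=\phi_v+\chi_v$. Multiplying all three by a cube root of $c_v$, we also have $\sum P_v=0$. Now $C=A+I$, and \eqref{pair} reads $A_{vu}=A_{uv}^2$. Hence $A_{uv}^4=A_{uv}$, and $A$ is Hermitian over $GF(4)$.
\end{proof}

\section{Quaternary tight 3-matroids}\label{sec:four}

In this section $Z$ has a strict representation over $GF(4)=\{0,1,\omega,\omega^2\}$, with $\sum P_v=0$. Minors by independent subtransversals inherit these properties. For each basis $B$ we normalize $A$ and $C$ as in Section \ref{sec:three}.

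\subsection{Gains}

For an edge $uv$ let $g_{uv}=C_{uv}$ and $\kappa_{uv}=A_{uv}/g_{uv}$. By \eqref{pair}, $g_{vu}=1/g_{uv}=g_{uv}^2$ and $\kappa_{vu}=\kappa_{uv}$. Let $H_B$ be the Hermitian matrix with entries $g_{uv}$ on edges and 0 elsewhere. The \emph{gain} of a closed walk is the product of the $g_{uv}$ along it, and the walk is \emph{balanced} if its gain is 1. \emph{Switching} replaces each $g_{uv}$ with $s_ug_{uv}/s_v$, for nonzero scalars $s_u$. It changes neither gains nor $\mathcal Z(H_B)$. For an induced path $u,v,w$ let
\[
\eta(u,v,w)=g_{uv}g_{vw}C_{wu}.
\]

\begin{lemma}\label{equations}
\begin{enumerate}
\item If $uv$ is an edge of $G_B-N[w]$, then $C_{uw}=g_{uv}C_{vw}$.
\item Let $u,v,w$ be an induced path, with $\eta=\eta(u,v,w)$ and $\eta'=\eta(w,v,u)$. Then $\eta\eta'\neq1$ and
\[
\kappa_{uv}(1+\eta')=\kappa_{vw}(1+\eta)\neq0 .
\]
In particular, if $\eta\neq0$ then either $\eta'=0$ and $\kappa_{uv}=\kappa_{vw}/\eta$, or $\eta'=\eta$ and $\kappa_{uv}=\kappa_{vw}$.
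\item If the triangle $u,v,w$ has gain $\lambda\neq1$, then $\kappa_{uv}+\lambda\kappa_{vw}+\lambda^2\kappa_{wu}=0$. Hence $(\kappa_{uv},\kappa_{vw},\kappa_{wu})$ is proportional to $(1,1,1)$ or to $(1,\lambda,\lambda^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The three equations are instances of \eqref{triple}, simplified using $g^3=1$. If $u$ and $w$ are not neighbors then $(B-\{\phi_u,\phi_w\})\cup\{\psi_u\}$ spans $\chi_w$, so it does not span $\psi_w$. That is, $C_{uw}C_{wu}\neq1$. In part 2 this says $\eta\eta'\neq1$, so the two equal sides cannot be 0. The remaining assertions are arithmetic in $GF(4)$.
\end{proof}

\begin{lemma}\label{formulas}
Let $B'$ result from the exchange at $v$, and let primes refer to $B'$. The labels $\phi_v,\psi_v$ are interchanged, as are $\chi_x,\psi_x$ for each $x\in N(v)$. After switching, the following hold for $x,x'\in N(v)$ and $y\notin N[v]$.
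\begin{enumerate}
\item $g'=g$ on edges at $v$ and on edges of $G_B-N[v]$.
\item If $xy$ is an edge then $g'_{xy}=g_{xy}/(1+\eta(v,x,y))$.
\item Distinct $x,x'$ are neighbors in $G_{B'}$ if and only if $v,x,x'$ is not a balanced triangle of $G_B$. In that case $g'_{xx'}=g_{xv}g_{vx'}+A_{xx'}/\kappa_{xv}$.
\item $C'_{yv}\neq0$ if and only if $C_{yv}\neq0$. If $xy$ is not an edge, then $C'_{xy}\neq0$ if and only if $C_{vy}\neq0$.
\item An unbalanced closed walk $v,x,y_0,\dots,y_k,x',v$ with all $y_i\notin N[v]$ remains unbalanced.
\end{enumerate}
\end{lemma}

\begin{proof}
A vector with coordinates $r_w$ has new coordinates $r'_v=r_v$ and $r'_w=r_w+r_vC_{vw}$ for $w\neq v$. Let $d_y=1+C_{yv}C_{vy}$, which is nonzero. Normalizing, we find that
\[
\psi'_v=\phi_v,\qquad \psi'_x=\chi_x/\kappa_{xv},\qquad \chi'_x=\kappa_{xv}\psi_x,\qquad \psi'_y=\psi_y/d_y,\qquad \chi'_y=d_y\chi_y .
\]
In particular $C'_{xw}=A_{xw}/\kappa_{xv}+g_{xv}C_{vw}$ for $w\neq v$, and $A'_{xx'}=\kappa_{xv}(C_{xx'}+g_{xv}g_{vx'})$. With Lemma \ref{equations}(2), these formulas give parts 3 and 4, and also $g'_{xy}=g_{xy}d_y/(1+\eta(v,x,y))$. By \eqref{pair}, $g'_{yy'}=g_{yy'}d_{y'}/d_y$ on edges of $G_B-N[v]$. Switching removes the factors $d_y$, giving parts 1 and 2.

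In part 5 let $\lambda\neq1$ be the gain, and let $\eta_1=\eta(v,x,y_0)$ and $\eta_2=\eta(v,x',y_k)$. Lemma \ref{equations}(1) gives
\begin{equation}\label{etas}
\eta_1=\lambda\eta_2 .
\end{equation}
The new gain is $\lambda(1+\eta_2)/(1+\eta_1)=(\lambda+\eta_1)/(1+\eta_1)\neq1$.
\end{proof}

\subsection{Straight classes}

A class is \emph{straight} if its three vectors are linearly dependent. A nonsingular class $v$ is straight if and only if $\kappa_{vw}$ is the same for all $w\in N(v)$, and $C_{vw}=0$ for all $w\notin N[v]$.

A \emph{Pappus minor} is a minor $Z|T$ of order 3, with $T$ independent, that has no zero vector and no parallel pair. Inspecting the pairs of Lemma \ref{order2}, we see that for $|X|=3$ the following are equivalent: $Z_B[X]$ is a Pappus minor; $X$ induces an unbalanced triangle; $\det A[X]\neq0$. By Lemma \ref{equations}(3), either all three classes of a Pappus minor are straight in that minor, or none is. In the latter case we call the minor \emph{bent}.

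\begin{lemma}\label{square}
Suppose $\Omega=\{v,y,x,x'\}$ and $N(v)=N(y)=\{x,x'\}$.
\begin{enumerate}
\item If $\chi_v\nparallel\chi_y$, then all four classes are straight.
\item If $\chi_v\parallel\chi_y$, then either $\{v,x,x'\}$ and $\{y,x,x'\}$ both induce unbalanced triangles, or else neither does and the cycle $v,x,y,x'$ is balanced.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma_x=g_{vx}g_{xy}$, and define $\gamma_{x'}$ likewise. Then
\begin{equation}\label{ratio}
A_{vx}/A_{yx}=\gamma_x\kappa_{vx}/\kappa_{xy},
\end{equation}
and $\chi_v\parallel\chi_y$ if and only if this ratio is the same for $x$ and $x'$.

Suppose $\chi_v\nparallel\chi_y$. By Lemma \ref{equations}(2) the ratio \eqref{ratio} is determined by $\gamma_x$, $C_{vy}$ and $C_{yv}$, so $\gamma_x\neq\gamma_{x'}$. Assume $C_{yv}\neq0$. If $C_{vy}\neq0$, the same lemma gives $\gamma_x^2=C_{vy}/C_{yv}=\gamma_{x'}^2$. If $C_{vy}=0$, it shows that both ratios equal $1/C_{yv}$. Both are impossible, so $C_{yv}=0$, and similarly $C_{vy}=0$. Hence $\kappa_{vx}=\kappa_{xy}=\alpha$ and $\kappa_{vx'}=\kappa_{x'y}=\beta$, say.

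If $xx'$ is not an edge, then $\chi_x\nparallel\chi_{x'}$ because $A_{xy}/A_{xv}=\gamma_x\neq\gamma_{x'}$. Applying the preceding paragraph to $x,x'$ gives $C_{xx'}=C_{x'x}=0$ and $\alpha=\beta$, so all classes are straight. If one of the two triangles is balanced, an exchange at $v$ or $y$ deletes $xx'$ and returns us to that case. Otherwise the triangles have gains $\lambda$ and $\lambda^2$ with $\lambda\neq1$. Then $\kappa_{xx'}=\lambda\beta+\lambda^2\alpha=\lambda^2\beta+\lambda\alpha$, so $\alpha=\beta=\kappa_{xx'}$. This proves part 1.

Suppose $\chi_v\parallel\chi_y$. Modulo $\chi_v$ we have $P_x=P_{x'}\neq0$ and $\phi_x\parallel\phi_{x'}$, so $\chi_x$ is parallel to $\chi_{x'}$ or to $\psi_{x'}$. In the first case $\det A[\{v,x,x'\}]=\det A[\{y,x,x'\}]=0$. Also $\psi_x\parallel\psi_{x'}$ modulo $\chi_v$, and the $v$ and $y$ coordinates show that $\gamma_x=\gamma_{x'}$. In the second case $\chi_v$ and $\chi_x$ are independent in $Z|\{\phi_y\}$ and span $\psi_{x'}$, so they do not span $\chi_{x'}$. Hence $\det A[\{v,x,x'\}]\neq0$, and likewise for $y$.
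\end{proof}

\begin{proposition}\label{unbent}
If there is no bent minor, then $Z=\mathcal Z(H_B)$ for every basis $B$.
\end{proposition}

\begin{proof}
We claim that for each $B$ and $v$, the value $\eta(v,x,y)$ depends only on the component of $G_B-N[v]$ containing $y$. If not, there is a path $y_0,\dots,y_k$ in $G_B-N[v]$ with $\eta(v,x,y_0)\neq\eta(v,x',y_k)$. By \eqref{etas} and Lemma \ref{equations}(1), this means that the $C_{y_iv}$ are nonzero and the closed walk $v,x,y_0,\dots,y_k,x',v$ is unbalanced. Choose $k$ minimum, over all bases.

Suppose $k=0$, and write $y=y_0$. The class $y$ is not straight in $Z_B[\{v,y,x,x'\}]$. By Lemma \ref{square}, $\chi_v\parallel\chi_y$ there and both triangles are unbalanced. They are not bent, so $\kappa_{vx}=\kappa_{vx'}$ and $\kappa_{xy}=\kappa_{x'y}$. Now \eqref{ratio} gives $\gamma_x=\gamma_{x'}$, a contradiction.

So $k\geq1$. By minimality the path is induced, and its interior has no neighbor of $x$ or $x'$. If one of $x,x'$ is adjacent to both ends, the case $k=0$ allows us to take $x=x'$.

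Suppose $k=1$ and $x=x'$, and work in $Z_B[\{v,x,y_0,y_1\}]$. The triangle $x,y_0,y_1$ has gain $\lambda\neq1$ and is not bent, so the class $y_0$ spans the 3-dimensional space $\spn{\phi_{y_0},\chi_{y_0},\phi_v}$. After the exchange at $x$, the triangle $v,y_0,y_1$ has gain $1+\lambda\neq1$, by Lemma \ref{formulas}(3). It is not bent either, so $\psi_x$ lies in that space. Comparing the $x$ and $y_1$ coordinates of $\psi_x$ and $\chi_{y_0}$ gives $g_{y_0x}g_{xy_1}=g_{y_0y_1}$, contradicting $\lambda\neq1$.

In all other cases $xy_1$ is not an edge, and we exchange at $y_0$. By parts 3, 4 and 5 of Lemma \ref{formulas}, $x,y_0,y_1$ becomes a balanced triangle, $C'_{y_1v}\neq0$, and the closed walk remains unbalanced. Omitting $y_0$ from the walk contradicts the minimality of $k$. The claim follows.

By the claim, switching removes the denominators in Lemma \ref{formulas}(2). In Lemma \ref{formulas}(3) we have $A_{xx'}/\kappa_{xv}=(H_B)_{xx'}$, as no minor is bent. So up to switching, $H_{B'}$ is obtained from $H=H_B$ by adding $H_{xv}H_{vx'}$ to $H_{xx'}$ for all distinct $x,x'\in N(v)$.

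The same rule applies to the defining representation of $\mathcal Z(H_B)$, whose classes are all straight. The two 3-matroids have the same labels and the same Hermitian matrix at $B$, so the same sequences of exchanges are available in both. By Lemma \ref{exchange} they have the same bases.
\end{proof}

A representation over $GF(2)$ has all gains equal to 1, and so it has no bent minor. Theorem \ref{three} and Proposition \ref{unbent} therefore include the theorem of Brijder and Traldi.

\subsection{Bent minors and splits}

We now show that a bent minor forces $Z$ to decompose, in the manner of Cunningham's splits \cite{Cu}. Throughout this subsection $X=\{a,b,c\}\subseteq\Omega$, and $Z_B[X]$ is bent.

\begin{lemma}\label{plusone}
Suppose $\Omega=X\cup\{x\}$. The elements of $B$ in the classes of $X$ can be rechosen so that $x$ has at most one neighbor. Moreover, $Z|\{\psi_x\}$ is bent whenever $x$ has at most one neighbor.
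\end{lemma}

\begin{proof}
Suppose $x$ has three neighbors and all four triangles are unbalanced. Switch so that $g=1$ on the edges at $x$, and direct the other edges so that $g=\omega$. The resulting triangle is not cyclically directed, since it is unbalanced. So we can number the classes $x=0,1,2,3$ so that every triangle $i<j<l$ has gain $\omega$. By Lemma \ref{equations}(3), $(\kappa_{ij},\kappa_{jl},\kappa_{il})$ is proportional to $(1,\omega^e,\omega^{2e})$ with $e=e_{ijl}\in\{0,1\}$. Comparing the edges at $0$, at $1$ and at $2$ gives
\[
e_{012}+e_{023}\equiv e_{013},\qquad e_{013}+e_{123}\equiv e_{012},\qquad e_{012}+e_{023}\equiv e_{123}\pmod 3 .
\]
These force every $e_{ijl}$ to be 0, although $X$ is bent.

So if $x$ has three neighbors, some triangle is balanced, and an exchange in $X$ removes an edge at $x$. If $N(x)=\{a,b\}$, then $\chi_x\parallel\chi_c$ by Lemma \ref{square}(1). We then choose a basis of $Z_B[X]$ containing $\chi_c$, and $x$ has one neighbor.

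Now suppose $N(x)\subseteq\{a\}$. By Lemma \ref{formulas}, $X$ still induces an unbalanced triangle after the exchange at $x$. If $C_{bx}=0$, the class $b$ spans $\spn{\phi_a,\phi_b,\phi_c}$, so it remains independent modulo $\psi_x$. This covers the case $N(x)=\varnothing$, by Lemma \ref{equations}(1) applied around the triangle.

Suppose instead that $N(x)=\{a\}$, $C_{bx}\neq0$, and $Z|\{\psi_x\}$ is not bent. Work with the new basis. Then $\kappa_{ab}=\kappa_{ac}$, and $\eta_b=\eta(x,a,b)$ and $\eta_c=\eta(x,a,c)$ are nonzero and distinct, by Lemma \ref{formulas}(4) and \eqref{etas}. By Lemma \ref{equations}(2), $\kappa_{xa}/\kappa_{ab}$ belongs to both $\{1,1/\eta_b\}$ and $\{1,1/\eta_c\}$, so it is 1. Hence $a$ is straight in $Z$, and so in every minor. This is a contradiction.
\end{proof}

\begin{lemma}\label{plustwo}
Suppose $\Omega=X\cup\{x,y\}$, $N(x)\cap X=\{a\}$ and $N(y)\cap X=\{b\}$. Then $x$ and $y$ are not neighbors.
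\end{lemma}

\begin{proof}
Suppose they are. In $Z|\{\psi_x\}$ we have $N(c)=N(y)=\{a,b\}$, and $X$ is still bent by Lemma \ref{plusone}. So part 2 of Lemma \ref{square} applies, and $\{y,a,b\}$ induces an unbalanced triangle, both before and after the exchange at $c$. That is, $Z|\{\psi_x,e\}$ is a Pappus minor for each $e\in\{\phi_c,\psi_c\}$.

The graph of $Z|\{e\}$ is the 4-cycle $a,x,y,b$. Its elements $\chi_a$ and $\chi_y$ are not parallel, since they are independent in that Pappus minor. By Lemma \ref{square}(1), $a$ is straight in $Z|\{e\}$. As $a$ is not straight in $Z$, its span contains both $\phi_c$ and $\psi_c$. Hence $\psi_c\in\spn{\phi_a,\chi_a,\phi_c}$. Since $C_{cb}\neq0$, this gives $C_{cx}\neq0$ and $C_{cy}=0$. The same argument for $b$ gives $C_{cx}=0$, a contradiction.
\end{proof}

A \emph{line} is a set of three transversals that agree outside one class. A function from transversals to a $GF(2)$-space is \emph{additive} if its values sum to 0 on every line. The indicator function $f$ of the bases of $Z$ is additive, by (M) and (T). A nonempty set of transversals is \emph{thick} if it meets no line exactly once.

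\begin{lemma}\label{thick}
An additive function that vanishes on a thick set is zero.
\end{lemma}

\begin{proof}
Fix a class. At least two of its elements occur in the thick set. By induction on the order, the function vanishes on all transversals containing either one. Additivity takes care of the third element.
\end{proof}

\begin{proposition}\label{split}
Suppose $n\geq4$, $G_B$ is connected and $Z_B[X]$ is bent. After relabeling $X$, there is a partition $\Omega=\Omega_1\cup\Omega_2$ with $a\in\Omega_1$, $b,c\in\Omega_2$ and $|\Omega_1|\geq2$ that has this property: the matrix of values of $f$, with rows and columns indexed by the transversals of $\Omega_1$ and $\Omega_2$, has rank at most 2 over $GF(2)$.
\end{proposition}

\begin{proof}
Let $Y=\Omega-X$, and let $\mathcal S$ be the set of independent transversals $T$ of $Y$ for which $Z|T$ is bent. Let $T_0\in\mathcal S$ be the one contained in $B$.

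For $T\in\mathcal S$ and $y\in Y$, apply Lemma \ref{plusone} to $Z|(T-y)$. It provides a circuit $D(T,y)$ consisting of an element $e\in y$, some elements of $T-y$, and at most one element $s\in a\cup b\cup c$. The other two elements of $y$ complete $T-y$ to members of $\mathcal S$, which we denote $T$ and $T^y$. There is only one circuit of this form. Indeed, $e$ is the element of $y$ that does not give a member of $\mathcal S$, and $s$ is then determined because $Z|T$ has no zero or parallel vectors.

The \emph{type} of $y$ at $T$ is the class containing $s$; if there is no $s$, then $y$ is \emph{untyped}. We say $y$ is \emph{linked} to another class $y'\in Y$ if $D(T,y)$ meets $y'$. Unless $y$ and $y'$ have the same type, one basis contains $T$ and the elements $s$ of both circuits. Linking is then adjacency in the graph of this basis, so it is symmetric. If $y$ is untyped, an exchange at $y$ changes no edge incident on $X$, so the types at $T$ and $T^y$ agree.

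By Lemma \ref{plustwo}, classes of two different types are not linked. Nor are they joined by a path of links whose interior is untyped. For we could take a shortest such path, over all $T\in\mathcal S$, and shorten it by an exchange at an interior class.

As $Z$ is connected, some class has a type at $T_0$, say $a$. Let $Y_1$ consist of the classes of type $a$, together with the untyped classes joined to them by paths of links through untyped classes. Let $Y_2=Y-Y_1$, $\Omega_1=Y_1\cup\{a\}$ and $\Omega_2=Y_2\cup\{b,c\}$. The preceding paragraph shows that the following holds for $T=T_0$.
\begin{quote}
$(*)$\quad For $i=1,2$ and $y\in Y_i$, the circuit $D(T,y)$ meets only classes of $\Omega_i$.
\end{quote}

We claim that $(*)$ passes from $T$ to $T^y$. Say $y\in Y_i$. The circuits of $y$ and of the classes in $Y_{3-i}$ are unchanged, by uniqueness. Suppose some $y'\in Y_i$ has a type outside $\Omega_i$ at $T^y$. Then the types have changed, so $y$ has a type, which lies in $\Omega_i$. Hence $y'$ is not linked to $y$ at $T^y$. But then $D(T^y,y')=D(T,y')$, contrary to $(*)$. So all types remain on their proper sides. Linking between $Y_1$ and $Y_2$ is therefore symmetric at $T^y$, and the claim follows.

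Let $\mathcal S_0$ be the set of transversals obtained from $T_0$ by moves $T\mapsto T^y$. By $(*)$ and uniqueness, for $y\in Y_i$ the circuit $D(T,y)$ and the move at $y$ depend only on the part of $T$ in $Y_i$. Hence $\mathcal S_0=\mathcal S_1\times\mathcal S_2$, where $\mathcal S_i$ is a thick set of transversals of $Y_i$.

Consider the effect of a move at $y\in Y_1$. If $y$ is untyped then $(T-y)\cup\{e\}$ is dependent, so by additivity $Z|T$ and $Z|T^y$ have the same bases. If $y$ has type $a$ then $(T-y)\cup\{e\}$ is independent and spans $s$. By additivity, $Z|T$ and $Z|T^y$ are then different but have the same bases containing $s$. The nonbases of a Pappus minor form a Latin square of order 3, and two such squares with a common row differ by interchanging the other two rows. So in either case the move changes $Z|T$ by a permutation of the class $a$, which depends only on the part of $T$ in $Y_1$.

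Let $E$ be the span of the three rows of our matrix that agree with $T_0$ on $Y_1$. By additivity $\dim E\leq2$. We have just seen that each row indexed by $\mathcal S_1\times a$ agrees with one of these three rows on the thick set $\mathcal S_2\times b\times c$. By Lemma \ref{thick}, it lies in $E$. The map sending a transversal of $\Omega_1$ to its row modulo $E$ is additive, and it vanishes on the thick set $\mathcal S_1\times a$. So every row lies in $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
The ``if'' part was verified in Section \ref{sec:three}. For the converse we use induction on $n$. By Theorem \ref{three} and its proof, we may assume that the representation is strict, that $\sum P_v=0$, and that the graphs are connected. By Proposition \ref{unbent} we may assume that some $Z_B[X]$ is bent.

For $S\subseteq\Omega$ let $m(S)$ be the value of $f$ on $\{\chi_v\mid v\in S\}\cup\{\phi_v\mid v\notin S\}$. These transversals form a thick set, so $m$ determines $Z$. Hermitian determinants lie in $GF(2)$, so it suffices to find a Hermitian $H$ with $m(S)=\det H[S]$ for all $S$. If $n=3$ then $H_B$ will do.

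If $n\geq4$, take the partition of Proposition \ref{split}. The matrix with entries $m(S_1\cup S_2)$, for $S_i\subseteq\Omega_i$, has rank at most 2. Its submatrix with rows $\varnothing,\{a\}$ and columns $\varnothing,\{b\}$ is the identity. Hence
\begin{equation}\label{sum}
m(S_1\cup S_2)=m(S_1)\,m(S_2)+m(S_1\cup\{b\})\,m(S_2\cup\{a\}).
\end{equation}
By induction, $Z_B[\Omega_1\cup\{b\}]$ and $Z_B[\Omega_2\cup\{a\}]$ have Hermitian representations. These have no bent minors, so Proposition \ref{unbent} provides Hermitian matrices
\[
\begin{pmatrix}H_1&p\\p^*&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}H_2&r\\r^*&0\end{pmatrix}
\]
whose principal minors are the values of $m$. Here $^*$ denotes the conjugate transpose. Let
\[
H=\begin{pmatrix}H_1&pr^*\\rp^*&H_2\end{pmatrix}.
\]
As the off-diagonal blocks have rank at most 1,
\[
\det H=\det H_1\det H_2+(p^*\operatorname{adj}(H_1)\,p)(r^*\operatorname{adj}(H_2)\,r).
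\]
The same formula applies to every principal submatrix, and it shows that $\det H[S_1\cup S_2]$ is the right side of \eqref{sum}.
\end{proof}

\section{An example}\label{sec:example}

To prove Theorem \ref{example}, let $\F$ have characteristic $0$ or at least $11$, and let
\[
A=\begin{pmatrix}
0&-1&-6&-2&2&0\\
-3&0&1&-1&0&1\\
-2&3&0&0&-2&2\\
-6&1&0&0&-1&4\\
-1&0&-3&1&0&2\\
0&-3&2&2&1&0
\end{pmatrix},\quad
C=\begin{pmatrix}
3&-9&1&3&1&-4\\
-1&3&9&-1&-5&6\\
-9&-1&-3&5&-3&-2\\
-1&3&-5&-1&2&-1\\
6&-4&2&-1&2&-1\\
-5&1&3&2&-4&2
\end{pmatrix}.
\]
We have not normalized the diagonal of $C$, in order to keep the entries integral. Direct substitution shows that $A_{uv}C_{uu}+A_{vu}C_{vu}=0$ for all $u\neq v$, and that $A_{uv}C_{uw}$ sums to 0 over the six orderings of any three indices. Thus \eqref{cubic} holds.

The principal minor of $A$ on $\{2,3,4,5\}$ is $\pm2$. Its left and right kernels are the row spaces of
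\[
\begin{pmatrix}1&-2&1&1&-2&1\\0&4&2&-3&2&1\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1&2&1&0&4&2\\3&-6&0&-5&-8&4\end{pmatrix},
\]
respectively. In each of these matrices no two columns are proportional. Hence the rows of $A$ represent $U_{4,6}$, a nonzero vector $Ax$ has at least three nonzero entries, and a nonzero solution of $Ax=0$ has at least five.

The principal minor of $C$ on $\{1,2,3\}$ is $784=2^4\cdot7^2$. Its left and right kernels are both the row space of
\[
\begin{pmatrix}1&1&0&2&0&0\\-1&0&1&0&2&0\\0&-1&-1&0&0&2\end{pmatrix}.
\]
Again no two columns are proportional, so a nonzero vector $Cx$ has at least three nonzero entries.

Suppose $x\neq0$ and the supports of $x$, $Ax$ and $Cx$ are pairwise disjoint. If $Cx\neq0$, then $x$ has at most three nonzero entries, so $Ax\neq0$. The supports of $Ax$ and $Cx$ then cover all six positions, which is impossible. Hence $Cx=0$, and we may write
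\[
x=\bigl(z_1-z_2,\ z_1-z_3,\ z_2-z_3,\ 2(z_1-z_4),\ 2(z_2-z_4),\ 2(z_3-z_4)\bigr).
\]
Adding a constant to all the $z_i$, we may assume that $z_1+4z_2+7z_3=0$. Then
\[
Ax=-6\,\bigl(z_1+z_2,\ z_1+z_3,\ z_2+z_3,\ z_1+z_4,\ z_2+z_4,\ z_3+z_4\bigr).
\]
Disjointness gives $z_i=\pm z_j$ for all $i$ and $j$. As none of $1\pm4\pm7$ is zero in $\F$, every $z_i$ is 0. This contradicts $x\neq0$.

By Theorem \ref{main}, $(I\ \ A^{\mathrm T}\ \ C^{\mathrm T})$ represents a tight 3-matroid. Its restriction to one transversal is $U_{4,6}$, which is not quaternary because a projective line over $GF(4)$ has only five points. This proves Theorem \ref{example}.

\end{document}
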